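\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm{des}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf A Short Proof of Asymptotic Completeness\\ for Compton Scattering}
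\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A freely moving electron is coupled to massless scalar bosons by an
interaction with ultraviolet and infrared cutoffs. Fr\"ohlich, Griesemer
and Schlein proved asymptotic completeness for this model at small
coupling, for energies that keep the electron below one third of the speed
of light. We give a short, self-contained proof of their theorem, and
extend it to all speeds below that of light. The proof follows one boson at
a time. A virial argument for the linear equation obeyed by
$a(k)e^{-iHt}\psi$ shows that a state which emits no radiation comes close
to the Fock vacuum. This forces it to be a dressed one-electron state.
\end{abstract}

\noindent{\bf Contents}\\[4pt]
\begin{tabular}{rl}
1 & Introduction\\
2 & Fock Space and the Removal of One Boson\\
3 & The Model, a Bounded Hamiltonian, and Dressed One-Electron States\\
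4 & Maximal Velocity of the Electron and Construction of the Wave Operator\\
5 & Propagation Estimate for a Single Photon\\
6 & Assembling the Pieces: Asymptotic Completeness\\
7 & Outlook\\
A--B & Appendices
\end{tabular}

\section{Introduction}

Long after an electron has collided with radiation, one expects to find
only two things: the electron, surrounded by its cloud of virtual photons,
and free photons receding from it. \emph{Asymptotic completeness} (AC) for
Compton scattering is the assertion that every state evolves in this way.
The difficulty in proving it is that the number of photons is not conserved
and that their source moves.

We study the model with Hamiltonian
\begin{equation}\label{eq:Hg}
 H_g=\Omega(p)+\dG(|k|)+g\phi(G_x),\qquad
 G_x(k)=e^{-ik\cdot x}\kappa_\sigma(k).
\end{equation}
Here $x$ and $p$ are the position and momentum of the electron, and
$\Omega$ is its dispersion law, for instance $p^2/2m$ or $\sqrt{p^2+m^2}$.
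The form factor $\kappa_\sigma$ is smooth, has compact support, and
vanishes for $|k|\le\sigma$, where $\sigma>0$. The bosons, or photons, are
scalar, and their speed is $1$. The wave operator $\Omega_+$ maps a dressed
electron together with free photons to the interacting state that has this
outgoing asymptotics. Let $E_\Sigma(H_g)$ be the spectral projection for
$(-\infty,\Sigma]$. The \emph{main result}, Theorem~\ref{thm:AC}, is that
\[
 \Ran\Omega_+=\Ran E_\Sigma(H_g)\qquad\text{if}\qquad
 \beta_0:=\sup_p|\nabla\Omega(p)|\,\one(\Omega(p)\le\Sigma)<1
\]
and $|g|$ is smaller than a constant that does not depend on $\sigma$.

For $\beta_0<1/3$ this is the main theorem of Fr\"ohlich, Griesemer and
Schlein \cite[Theorem~17]{FGS3}, and we know of no other proof of it. Their
argument adapts the methods of \cite{DG,FGS2} for confined particles. It
uses a Mourre estimate and a virial theorem on Fock space, three
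propagation estimates for the photons, an asymptotic observable whose
positivity must be shown, a partition of unity in Fock space, and a
Deift--Simon operator inverting $\Omega_+$. The restriction to $1/3$
reappears in their work on moving atoms \cite{FGS4}, and both papers expect
it to be unnecessary. For massive bosons, Dybalski and M{\o}ller \cite{DM}
proved AC at any coupling, but only below the two-boson threshold. Without
an infrared cutoff, scattering states were constructed by Pizzo \cite{P},
and AC is known for spin-boson models \cite{DGK,FS}.

We replace the many-body constructions just listed by one estimate for a
linear equation, Proposition~\ref{prop:one}. Apart from textbook operator
theory, everything is proved here, including the existence of the dressed
electron and of $\Omega_+$. The paper is organized as follows.

\emph{Sect.}~\ref{sec:fock} fixes notation. In \emph{Sect.}~\ref{sec:model}
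we separate off the non-interacting soft photons and call the remaining
Hamiltonian $H$. We introduce a bounded operator $L$ that equals $H$ at the
relevant energies and moves the electron with speed at most $\beta<1$. We
then construct the dressed electron and show that it is close to the Fock
vacuum. In \emph{Sect.}~\ref{sec:wave} we construct $\Omega_+$ and state
the main theorem.

\emph{Sect.}~\ref{sec:photon} contains the main idea. With
$\psi_t=e^{-iHt}\psi$, the function $u(t,k)=a(k)\psi_t$ satisfies
\[
 i\partial_tu=(|k|+H)u+gG_x\psi_t,\qquad
 \|u(t)\|^2=\sprod{\psi_t}{N\psi_t},
\]
where $N$ is the number operator. We regard this as a one-body equation
with a given source, which is of order $g$ and localized at the electron.
Suppose that all asymptotic annihilation operators annihilate $\psi$. Then
$u$ is a \emph{weak} limit of solutions that vanish at a late time. Those
solutions have no outgoing part, because the photon always gains on the
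electron. By lower semicontinuity of the norm, $u$ has none either. The
virial identity then gives $\inf_t\|u(t)\|=O(g)\|\psi\|$.

In \emph{Sect.}~\ref{sec:AC} we observe that this is impossible for
$\psi\neq0$ orthogonal to the dressed states. An induction in the energy
then gives AC. Routine commutator and number estimates are proved in the
appendices.

Several ingredients have earlier sources. The view of AC as a statement
about asymptotic vacua is that of \cite{DG}. G\'erard \cite{G} characterized
these vacua by propagation properties, and Step~1 of
Proposition~\ref{prop:one} is a one-photon analogue. From \cite{FGS3} we
take the separation of soft photons, the positive commutator, the idea of
bounding the conjugate operator divided by $t$ from both sides, and the
induction in energy, which also appears in \cite{FGS2}. Cook's method was
combined with a velocity bound for the electron in \cite{FGS1}. A Mourre
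estimate for $H$ plus the energy of one free boson, with cutoffs in the
conjugate operator, is used in \cite{DM}. Pull-through and overlap arguments
for ground states go back to \cite{Fr,BFS}, and Hiroshima \cite{Hi} bounded
the boson number of ground states by means of asymptotic fields. The
monotone observables are those of \cite{HSS,APSS}, and the radial
representation is that of \cite{LP}. The new point is to apply such
observables to $a(k)\psi_t$ for an arbitrary asymptotic vacuum $\psi$, and
to pass to the weak limit.

\section{Fock Space and the Removal of One Boson}\label{sec:fock}

Let $\h$ be the $L^2$-space over a measurable subset of $\R^3$. Let $\F$ be
the bosonic Fock space over $\h$, with vacuum $\vac$ and number operator
$N$. Inner products are antilinear in the first argument. We write
$a^\#(h)$ for $a(h)$ or $a^*(h)$, and put $\phi(h)=a(h)+a^*(h)$; another
normalization of $\phi$ only rescales $g$. We use the canonical commutation
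relations (CCR) and the usual bounds
\begin{equation}\label{eq:basic}
 \|a^\#(h)\psi\|\le\|h\|\,\|(N+1)^{1/2}\psi\|,\qquad
 \|\phi(h)\psi\|\le2\|(1+|k|^{-1/2})h\|\,\|(\dG(|k|)+1)^{1/2}\psi\|.
\end{equation}
The operator $\ba:D(N^{1/2})\to\h\otimes\F$, $(\ba\psi)(k)=a(k)\psi$,
removes one boson. It satisfies
\begin{equation}\label{eq:ba}
 \|\ba\psi\|=\|N^{1/2}\psi\|,\qquad
 (\langle h|\otimes1)\,\ba=a(h),\qquad
 \ba^*(h\otimes\psi)=a^*(h)\psi,
\end{equation}
and $\ba^*(1\otimes(N+1)^{-1/2})$ is bounded. We put $h_t=e^{-i|k|t}h$ and
$M(h)=\operatorname{ess\,sup}\{|k|:h(k)\ne0\}$.

Let $Y$ be a self-adjoint operator on a separable Hilbert space, and let
$E_\mu(Y)=\one(Y\le\mu)$. We call a vector
\begin{equation}\label{eq:adm}
 \gamma\otimes a^*(h_1)\cdots a^*(h_n)\vac
\end{equation}
\emph{$\lambda$-admissible} if $\gamma=E_\mu(Y)\gamma$ for some $\mu$ with
$\mu+\sum_jM(h_j)\le\lambda$.

\begin{lemma}\label{lm:dense}
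In each $n$-boson sector, the closed span of the $\lambda$-admissible
vectors is the range of $E_\lambda(Y\otimes1+1\otimes\dG(|k|))$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n\ge1$, the operator $Y+\sum_j|k_j|$ has no
eigenvalues, so the projection in question is that of the open set
$\{Y+\sum_j|k_j|<\lambda\}$. This set is a countable union of boxes
$\{Y\le\mu,\ |k_j|\le M_j\text{ for all }j\}$ with $\mu+\sum_jM_j<\lambda$.
The spectral subspace of each box is spanned by product vectors.
Symmetrizing proves the lemma.
\end{proof}

\section{The Model, a Bounded Hamiltonian, and Dressed One-Electron
States}\label{sec:model}

\subsection{The Model}

The operator \eqref{eq:Hg} acts on the tensor product of $L^2(\R^3,dx)$
with the Fock space over $L^2(\R^3,dk)$, and $p=-i\nabla_x$. We fix
$\Sigma\in\R$ and assume the following throughout.

\begin{quote}
{\bf Hypothesis A.} $\Omega\in C^2(\R^3)$ is non-negative, its Hessian has
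norm at most $B$ for some $B>0$, and $|\nabla\Omega|(\Omega+1)^{-1/2}$ is
bounded.

{\bf Hypothesis B.} $\kappa_\sigma(k)=\kappa(k)\chi(|k|/\sigma)$ with
$\sigma>0$ and $\kappa\in C_0^\infty(\R^3)$. The smooth function $\chi$
takes values in $[0,1]$, vanishes on $(-\infty,1]$ and equals $1$ on
$[2,\infty)$.

{\bf Hypothesis C.}
$\beta_0=\sup_p|\nabla\Omega(p)|\,\one(\Omega(p)\le\Sigma)<1$.
\end{quote}
These follow from the assumptions of \cite[Theorem~17]{FGS3}. We always take
$|g|\le1$. The letter $c$ denotes \emph{uniform} constants, which depend
only on $\Omega,\kappa,\chi,\Sigma$, and in particular not on $g$ or
$\sigma$. Constants $C$ may depend on other fixed data. ``Small $|g|$''
means that $|g|$ is below a uniform positive constant.

From now on $\h=L^2(\{|k|>\sigma\})$, $\F$ is the Fock space over $\h$, and
$\H=L^2(\R^3,dx)\otimes\F$. If $\F_s$ is the Fock space of the soft bosons,
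$|k|\le\sigma$, then the full Hilbert space is $\H\otimes\F_s$ and
\begin{equation}\label{eq:soft}
 H_g=H\otimes1+1\otimes\dG(|k|),
\end{equation}
where $H$ is given by the expression \eqref{eq:Hg} on $\H$. Let $H_0$ be
$H$ at $g=0$. By \eqref{eq:basic} and the Kato--Rellich theorem, $H$ is
self-adjoint on $D(H_0)$, $H\ge-c$, and the graph norms of $H$ and $H_0$ are
uniformly equivalent. We write $\H_\lambda=\Ran E_\lambda(H)$ and
$\psi_t=e^{-iHt}\psi$. The inequality $\sigma N\le H_0$ has the following
standard consequence, proved in Appendix~\ref{app:number}.

\begin{lemma}\label{lm:N}
$N^nE_\lambda(H)$ is bounded for all $n\in\mathbb N$ and $\lambda\in\R$.
\end{lemma}

The total momentum $P=p+\dG(k)$ commutes with $H$. Diagonalizing it gives
$H\simeq\int^\oplus H(P)\,dP$, where
\[
 H(P)=\Omega(P-\dG(k))+\dG(|k|)+g\phi(\kappa_\sigma)\quad\text{on }\F,
 \qquad \E(P):=\inf\spec H(P).
\]

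\subsection{A Bounded Hamiltonian}

Fix numbers $\beta_0<\beta_1<\beta<1$, and put $\delta=1-\beta$ and
$\eps=(\beta_1^2-\beta_0^2)/(6B)$. Then
\begin{equation}\label{eq:margin}
 \Omega(p)\le\Sigma+3\eps\quad\Longrightarrow\quad|\nabla\Omega(p)|\le\beta_1.
\end{equation}
Otherwise a step of length $(\beta_1-\beta_0)/B$ in the direction of
$-\nabla\Omega(p)$ would lower $\Omega$ by at least $3\eps$ and end at a
point where $|\nabla\Omega|>\beta_0$, contrary to Hypothesis~C.

We fix three smooth functions on $\R$:
\begin{itemize}
\item $0\le f\le1$, with $f(s)=1$ for $s\le\Sigma+\eps$ and $f(s)=0$ for
$s\ge\Sigma+2\eps$;
\item $\ell$, with $0\le\ell'\le1$, $\ell(s)=s$ for $s\le\Sigma+2\eps$, and
$\ell'(s)=0$ for $s\ge\Sigma+3\eps$;
\item $F$, with $F(s)=0$ for $s\le1$, $F(s)=1$ for $s\ge2$, and $F'=j^2$ for
a smooth real function $j$.
\end{itemize}
Note that $\ell(s)\le s$ and $0\le F(s)\le s^2$. The operator $L=\ell(H)$ is
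bounded, and it agrees with $H$ on $\Ran f(H)$.

\begin{lemma}\label{lm:L}
For small $|g|$ the following hold for every $\theta\in S^2$, with
$X=\theta\cdot x$.
\begin{itemize}
\item[(i)] The operators $Y=f(H)$ and $Y=L$ preserve $D(X)$ and $D(X^2)$,
and $[Y,X]$ and $[[Y,X],X]$ have norm at most $c$.
\item[(ii)] $\|[L,X]\|\le\beta$, and
$|\ell(\E(P))-\ell(\E(P'))|\le\beta|P-P'|$ for all $P,P'$.
\item[(iii)] If $Z=(X+y)/R$ with $y\in\R$ and $R>0$, then
\[
 \pm i[L,F(Z)]\le\beta R^{-1}F'(Z)+cR^{-2}.
\]
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:comm}. Part (ii) implies
\begin{equation}\label{eq:gap}
 \E(P-k)+|k|\ge\ell(\E(P))+\delta|k|\qquad\text{for all }P,k,
\end{equation}
where $\ell(\E(P))=\E(P)$ if $\E(P)\le\Sigma$.

\subsection{Dressed One-Electron States}

On $\h\otimes\H$ let $K=|k|\otimes1+1\otimes H$. Define
$G:\H\to\h\otimes\H$ by $(G\psi)(k)=G_x(k)\psi$, so that
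$\|G\|\le\|\kappa\|$. We write $f(H)$ also for $1\otimes f(H)$.

\begin{lemma}[Pull-through formula]\label{lm:pull}
Let $\psi\in\H_\lambda$. Then $\ba\psi\in D(K)$ and
\begin{equation}\label{eq:duhamel}
 \frac{d}{dt}\,e^{iKt}\ba\psi_t=-ig\,e^{iKt}G\psi_t.
\end{equation}
If $\Pi=\one(K\ge\lambda')$ with $\lambda'>\lambda$, then
\begin{equation}\label{eq:sylv}
 \Pi\,\ba\psi=-g\int_0^\infty\Pi\,e^{-sK}Ge^{sH}\psi\,ds.
\end{equation}
The same holds in each fiber, with $H$ replaced by $H(P)$, $K$ by
$K(P)=\int^\oplus(|k|+H(P-k))\,dk$, and $G\psi$ by
$\kappa_\sigma\otimes\psi$.
\end{lemma}

\begin{proof}
The vectors $\Xi$ with finitely many bosons and bounded support in all
momenta form a core for $K$. On them the CCR give
$H\ba^*\Xi=\ba^*K\Xi+gG^*\Xi$. Both $\psi$ and $H\psi$ lie in
$D(H_0)\subset D(N)$, so taking the inner product with $\psi$ yields
$\ba\psi\in D(K)$ and $\ba H\psi-K\ba\psi=gG\psi$. This proves
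\eqref{eq:duhamel}. It also shows that $\Pi e^{-sK}\ba e^{sH}\psi$ has
derivative $g\Pi e^{-sK}Ge^{sH}\psi$. The former vector is
$O(e^{-s(\lambda'-\lambda)})$, since $\ba$ is bounded on $\H_\lambda$.
Integration gives \eqref{eq:sylv}. The proof in a fiber is the same.
\end{proof}

\begin{theorem}\label{thm:des}
Let $|g|$ be small and $\E(P)\le\Sigma$. Then $\E(P)$ is a simple
eigenvalue of $H(P)$, and its normalized eigenvector $\psi_P$ satisfies
$|\langle0|\psi_P\rangle|^2\ge3/4$.
\end{theorem}

\begin{proof}
Let $\lambda=\E(P)+\delta\sigma/2$. By \eqref{eq:gap} and $|k|>\sigma$, we
have $K(P)\ge\lambda+\delta|k|/2$. So \eqref{eq:sylv} holds with $\Pi=1$ for
every $\psi\in\Ran E_\lambda(H(P))$, and
\[
 \|N^{1/2}\psi\|\le|g|\,\|\psi\|\int_0^\infty
 \|e^{-s\delta|k|/2}\kappa\|\,ds\le c|g|\,\|\psi\|,
\]
because the integrand is $O((1+s)^{-3/2})$. For $c|g|\le1/2$, the inequality
$N\ge1-\vac\langle0|$ gives $|\langle0|\psi\rangle|^2\ge\frac34\|\psi\|^2$.
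Thus the non-zero space $\Ran E_\lambda(H(P))$ contains no non-zero vector
orthogonal to $\vac$, and so it has dimension one.
\end{proof}

The space of \emph{dressed one-electron states} is
$\Hd=\Ran\one(H=\E(P)\le\Sigma)$. It consists of the wave packets formed
from the $\psi_P$. If $\psi\in\H_\Sigma$ is orthogonal to $\Hd$, then, for
almost every $P$, either $\psi(P)=0$, or $\E(P)\le\Sigma$ and
$\psi(P)\perp\psi_P$. In both cases
$|\langle0|\psi(P)\rangle|^2\le\frac14\|\psi(P)\|^2$. Hence
\begin{equation}\label{eq:lower}
 \|N^{1/2}\psi\|^2\ge\tfrac34\|\psi\|^2\qquad
 \text{for all }\psi\in\H_\Sigma\ominus\Hd.
\end{equation}

\emph{Remark.} Soft bosons do not change these states. With soft bosons of
momenta $k_1,\dots,k_n$, the fiber of $H_g$ acts as
$H(P-\sum k_j)+\sum|k_j|$, which is at least
$\ell(\E(P))+\delta\sum|k_j|$ by \eqref{eq:gap}. So this fiber has spectrum
in $(-\infty,\Sigma]$ exactly when $\E(P)\le\Sigma$, and its unique ground
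state is then $\psi_P\otimes\vac$. We identify $\Hd$ with
$\Hd\otimes\vac\subset\H\otimes\F_s$, which is the space of dressed states
of \cite{FGS3}.

\section{Maximal Velocity of the Electron and Construction of the Wave
Operator}\label{sec:wave}

In the rest of the paper, $|g|$ is small enough for Lemma~\ref{lm:L} and
Theorem~\ref{thm:des} to apply.

\begin{lemma}[Maximal velocity]\label{lm:max}
If $\nu>\beta$ and $\psi\in D(|x|)$, then
$\|\one(|x|\ge\nu t)e^{-iLt}\psi\|\le Ct^{-1/2}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $\beta<\nu_1<\nu$, $R=(\nu_1-\beta)t/2$ and
$Z_s=(\theta\cdot x-\beta s)/R$. By Lemma~\ref{lm:L}(iii), the $s$-derivative
of $e^{iLs}F(Z_s)e^{-iLs}$ is at most $cR^{-2}$. Integration over $[0,t]$
gives
\[
 \|\one(\theta\cdot x\ge\nu_1t)e^{-iLt}\psi\|^2
 \le R^{-2}\big(\||x|\psi\|^2+ct\|\psi\|^2\big)\le C/t.
\]
The set $\{|x|\ge\nu t\}$ is covered by finitely many of these half-spaces,
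with directions $\theta$ independent of $t$.
\end{proof}

For $h\in\h$ we put $a_t^\#(h)=e^{iHt}a^\#(h_t)e^{-iHt}$.

\begin{prop}[Asymptotic fields]\label{prop:fields}\hfill
\begin{itemize}
\item[(i)] For $h\in\h$, the operators $a_t^\#(h)f(H)$ converge strongly as
$t\to\infty$. We denote the limit by $a_+^\#(h)f(H)$.
\item[(ii)] The strong limit
$\ba_+^*=\lim_{t\to\infty}e^{iHt}\ba^*f(H)e^{-iKt}$ exists and is a bounded
operator from $\h\otimes\H$ to $\H$. It satisfies
$\ba_+^*(h\otimes\ph)=a_+^*(h)f(H)\ph$ and
$E_\lambda(H)\ba_+^*=\ba_+^*E_\lambda(K)$.
\item[(iii)] $a_+(h)\gamma=0$ for $\gamma\in\Hd$ and $h\in\h$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lm:N}, $\|a_t^\#(h)f(H)\|\le C\|h\|$. So it suffices to
treat $h\in C_0^\infty(\{|k|>\sigma\})$ and $\psi=f(H)\ph$ with
$\ph\in D(|x|)$. Then $\psi\in D(|x|)$ and $\psi_t=e^{-iLt}\psi$. By
\eqref{eq:duhamel} and its adjoint,
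\[
 \Big\|\frac d{dt}a_t^\#(h)\psi\Big\|=|g|\,\|\sprod{h_t}{G_x}\psi_t\|,
\]
where $\sprod{h_t}{G_x}$ acts by multiplication as a function of $x$. In
polar coordinates $k=r\theta$, two integrations by parts in $r$ give
\[
 |\sprod{h_t}{G_x}|\le C\int_{S^2}\frac{d\theta}{1+(t-\theta\cdot x)^2}.
\]
Fix $\nu\in(\beta,1)$. The right side is $O(t^{-2})$ for $|x|\le\nu t$, and
it is at most $C/|x|$ for all $x$. By Lemma~\ref{lm:max} the derivative is
therefore $O(t^{-3/2})$, which is integrable.

(ii) The operator $\ba^*f(H)$ is bounded, and the limit exists on product
vectors by (i). Shifting $t$ gives $e^{iHs}\ba_+^*=\ba_+^*e^{iKs}$, and the
relation between the spectral projections follows.

(iii) Let $Q=k+P$ on $\h\otimes\H$. It commutes with $K$, and $\ba$
intertwines $P$ with $Q$. Since $\gamma_t=e^{-i\E(P)t}\gamma$,
\[
 a_t(h)\gamma=(\langle h|\otimes1)\,e^{i(K-\E(Q))t}\,\ba\gamma.
\]
The vector $\ba\gamma$ lies in $\Ran\one(\E(Q)\le\Sigma)$. There
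$K-\E(Q)\ge|k|+\E(Q-k)-\E(Q)\ge\delta\sigma$, by \eqref{eq:gap}. So the time
average of $a_t(h)\gamma$ tends to zero, and its limit must vanish.
\end{proof}

On the tensor product of $\Hd$ with the Fock space over $L^2(\R^3)$, let
$\tilde H_g=H\otimes1+1\otimes\dG(|k|)$. Let $\tilde H$ be its restriction
to $\Hd\otimes\F$. Admissibility refers to $Y=H|_{\Hd}$.

\begin{theorem}[Existence of the wave operator]\label{thm:wave}
For every $\Sigma$-admissible vector \eqref{eq:adm} with $\gamma\in\Hd$ and
$h_j\in L^2(\R^3)$, the limit
\begin{equation}\label{eq:wave}
 \Omega_+\big(\gamma\otimes a^*(h_1)\cdots a^*(h_n)\vac\big)
 =\lim_{t\to\infty}e^{iH_gt}a^*(h_{1,t})\cdots a^*(h_{n,t})e^{-iH_gt}\gamma
\end{equation}
exists. It equals $a_+^*(h_1)\cdots a_+^*(h_n)\gamma$ if all $h_j\in\h$. The
map $\Omega_+$ extends to an isometry on $\Ran E_\Sigma(\tilde H_g)$ that
intertwines $\tilde H_g$ with $H_g$.
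\end{theorem}

\emph{Remark.} Extended by zero to states $\gamma\perp\Hd$, this is the wave
operator of \cite[Theorem~15]{FGS3}. The additional condition
$|k|^{-1/2}h_j\in L^2$ imposed there leaves a dense set of vectors.

\begin{proof}
First let all $h_j\in\h$. We show by induction on $n$ that the limit is
$a_+^*(h_1)\cdots a_+^*(h_n)\gamma$ and lies in
$\H_{\mu+\sum M(h_j)}$, where $\gamma\in\H_\mu$. Let
$\ph=a_+^*(h_2)\cdots a_+^*(h_n)\gamma\in\H_\Sigma$ and
$d(t)=a^*(h_{2,t})\cdots a^*(h_{n,t})\gamma_t-\ph_t$. Then $d(t)\to0$ by the
induction hypothesis, and $Nd(t)$ is bounded by Lemma~\ref{lm:N}. Hence
\[
 \|a^*(h_{1,t})d(t)\|^2\le\|h_1\|^2\,\|d(t)\|\,\|(N+1)d(t)\|\to0.
\]
So the limit is $a_+^*(h_1)\ph=\ba_+^*(h_1\otimes\ph)$, and the energy bound
follows from Proposition~\ref{prop:fields}(ii).

To compute the inner product of two such limits, normal order the field
operators at finite $t$. The fully contracted terms give the inner product
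of the two vectors \eqref{eq:adm}. In every other term, an annihilation
operator $a(h_t)$ acts on one of the two dressed states. These terms tend to
zero by Proposition~\ref{prop:fields}(iii) and Lemma~\ref{lm:N}. By
Lemma~\ref{lm:dense} we obtain an isometry
$\Omega_+^{\rm int}:\Ran E_\Sigma(\tilde H)\to\H_\Sigma$. Shifting $t$ shows
that it intertwines $\tilde H$ with $H$.

In general, write $h=h'+h''$ with $h'\in\h$ and $h''$ soft. By
\eqref{eq:soft},
\[
 e^{iH_gt}a^*(h_t)e^{-iH_gt}=a_t^*(h')\otimes1+1\otimes a^*(h'').
\]
Expanding the product in \eqref{eq:wave}, we see that the limit exists and
that
\begin{equation}\label{eq:factor}
 \Omega_+\ \text{ is the restriction of }\ \Omega_+^{\rm int}\otimes1_{\F_s}
 \ \text{ to }\ \Ran E_\Sigma(\tilde H_g).\qedhere
\end{equation}
\end{proof}

We can now state the main result.

\begin{theorem}[Asymptotic Completeness]\label{thm:AC}
Assume Hypotheses A--C. There is a constant $g_\Sigma>0$, independent of
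$\sigma$, such that for $|g|\le g_\Sigma$
\[
 \Ran\Omega_+=\Ran E_\Sigma(H_g).
\]
\end{theorem}

\begin{corollary}
Assume Hypothesis B. The conclusion of Theorem~\ref{thm:AC} holds for
$\Omega(p)=p^2/2m$ if $\Sigma<m/2$, and for $\Omega(p)=\sqrt{p^2+m^2}$ and
every $\Sigma$.
\end{corollary}

The corollary follows by computing $\beta_0$. The corresponding ranges in
\cite{FGS3} are $\Sigma<m/18$ and $\Sigma<3m/\sqrt8$. The theorem is proved
in the next two sections.

\section{Propagation Estimate for a Single Photon}\label{sec:photon}

We describe a photon by its direction $\theta$ and its position $z$ along
that direction. On $\K=L^2(\R\times S^2,dz\,d\theta;\H)$ define
\[
 A=z-\theta\cdot x,\qquad (U(t)v)(z,\theta)=e^{-iLt}v(z-t,\theta),\qquad
 V=i[L,\theta\cdot x].
\]
The operator $A$ measures the lead of the photon over the electron. By
Lemma~\ref{lm:L}, $\|V\|\le\beta$, the group $U(t)$ preserves $D(A)$, and
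\begin{equation}\label{eq:mourre}
 U(-t)AU(t)=A+\int_0^tU(-s)(1-V)U(s)\,ds,\qquad 1-V\ge\delta.
\end{equation}

Let $S:[0,\infty)\to D(A^2)$ be a source such that $S$ and $AS$ are
continuous and
\[
 b:=\sup_t\|AS(t)\|<\infty,\qquad \sup_t\|A^2S(t)\|<\infty.
\]
We call $v:[0,\infty)\to\K$ a \emph{solution} if
\begin{equation}\label{eq:sol}
 \frac d{dt}U(-t)v(t)=-iU(-t)S(t).
\end{equation}
The difference of two solutions evolves under $U(t)$, so its norm is
constant.

\begin{prop}\label{prop:one}
Let $u$ be a bounded solution such that $U(-t)u(t)\to0$ weakly as
$t\to\infty$. Then
\[
 \inf_{t\ge0}\|u(t)\|\le2b/\delta.
\]
\end{prop}

\begin{proof}
Let $0<\eta\le\delta/2$ and $\Lambda=1+\sup_t\|u(t)\|$.

\emph{Step 1. The solution $u$ has no outgoing part:}
\begin{equation}\label{eq:noout}
 \|\one(A\ge2\eta t)\,u(t)\|\to0\qquad(t\to\infty).
\end{equation}

For $t\ge1$ put $Z=A/(\eta t)$ and $\Phi_t=F(Z)$. The derivative of
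$U(-t)\Phi_tU(t)$ is $U(-t)D_tU(t)$, where
\[
 D_t=\frac{1-\eta Z}{\eta t}F'(Z)+i[L,F(Z)]
 \ \ge\ \frac{1-2\eta-\beta}{\eta t}F'(Z)-\frac c{(\eta t)^2}
 \ \ge\ -\frac c{(\eta t)^2}.
\]
Here we used $Z\le2$ on the support of $F'$, and Lemma~\ref{lm:L}(iii) for
fixed $z$ and the direction $-\theta$. Moreover
$\|\Phi_tS(t)\|\le(\eta t)^{-2}\|A^2S(t)\|$. So every solution $v$ bounded by
$2\Lambda$ satisfies
\[
 \frac d{dt}\sprod v{\Phi_tv}=\sprod v{D_tv}+2\Ima\sprod v{\Phi_tS}
 \ge-C_\eta t^{-2},
\]
with $C_\eta$ independent of $v$. Apply this to
\[
 v_\tau(t)=u(t)-U(t-\tau)u(\tau),
\]
the solution that vanishes at time $\tau$. Integration from $t$ to $\tau>t$
gives $\|\Phi_t^{1/2}v_\tau(t)\|^2\le C_\eta/t$. By assumption,
$v_\tau(t)\to u(t)$ weakly as $\tau\to\infty$. Therefore
$\|\Phi_t^{1/2}u(t)\|^2\le C_\eta/t$, which implies \eqref{eq:noout}.

\emph{Step 2. The virial identity.}

Choose a solution $v$ with $v(0)\in D(A)$ and $\|v(0)-u(0)\|\le\eta$. Then
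$\|v(t)-u(t)\|\le\eta$ and $\|v(t)\|\le\Lambda$ for all $t$. By
\eqref{eq:mourre} and \eqref{eq:sol}, $v(t)\in D(A)$ and
\[
 \frac d{dt}U(-t)Av(t)=U(-t)\big((1-V)v(t)-iAS(t)\big).
\]
This has two consequences. First, $\|Av(t)\|\le\|Av(0)\|+(2\Lambda+b)t$.
Second,
\begin{equation}\label{eq:virial}
 \frac d{dt}\sprod v{Av}=\sprod v{(1-V)v}+2\Ima\sprod v{AS}
 \ge\delta\|v\|^2-2b\|v\|\ge\frac\delta2\|v\|^2-\frac{2b^2}\delta.
\end{equation}
On the other hand,
\[
 \sprod v{Av}\le2\eta t\|v\|^2+\|Av\|\,\|\one(A\ge2\eta t)v\|,
\]
and the last factor is at most $\eta+o(1)$ by Step~1. Integrating
\eqref{eq:virial} and dividing by $t$, we find
\[
 \frac\delta2\inf_t\|v(t)\|^2-\frac{2b^2}\delta
 \le\limsup_{t\to\infty}\frac{\sprod{v(t)}{Av(t)}}t
 \le\eta\,(2\Lambda^2+2\Lambda+b).
\]
Since $\|u(t)\|\le\|v(t)\|+\eta$, the proposition follows on letting
$\eta\to0$.
\end{proof}

We apply this to a state that emits no radiation. Let $\ba_+$ be the adjoint
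of $\ba_+^*$.

\begin{theorem}[Asymptotic vacua contain few photons]\label{thm:few}
If $\psi\in\H_\Sigma$ and $\ba_+\psi=0$, then
\[
 \inf_{t\ge0}\|N^{1/2}\psi_t\|\le c|g|\,\|\psi\|.
\]
\end{theorem}

\begin{proof}
We have $\|N^{1/2}\psi_t\|=\|\ba\psi_t\|$, and we split $\ba\psi_t$ with the
help of $f(H)$. Since $K\ge H$ and the two operators commute,
\eqref{eq:sylv} gives
\begin{equation}\label{eq:high}
 \|(1-f(H))\ba\psi_t\|\le\|\one(K\ge\Sigma+\eps)\ba\psi_t\|
 \le\eps^{-1}|g|\,\|\kappa\|\,\|\psi\|.
\end{equation}
For the other part, define an isometry $J:\h\otimes\H\to\K$ by the Fourier
transform
\[
 (J\Xi)(z,\theta)=(2\pi)^{-1/2}\int_\sigma^\infty e^{irz}\,\Xi(r\theta)\,r\,dr.
\]
Then $Je^{-iKt}f(H)=U(t)Jf(H)$, because $L=H$ on $\Ran f(H)$. Put
\[
 u(t)=Jf(H)\ba\psi_t,\qquad S(t)=g\,f(H)JG\psi_t.
\]
By \eqref{eq:duhamel}, $u$ solves \eqref{eq:sol}. It is bounded by
Lemma~\ref{lm:N}. By Proposition~\ref{prop:fields}(ii),
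$U(-t)u(t)=Je^{iKt}f(H)\ba\psi_t$ tends weakly to $J\ba_+\psi=0$.

It remains to check the source. We have
$(JG\psi)(z,\theta)=\rho(z-\theta\cdot x,\theta)\psi$, where $\rho$ is the
scalar function $J\kappa_\sigma$. By Plancherel's theorem,
\[
 \|A^nJG\psi\|^2=\|\psi\|^2\int_{S^2}\int_0^\infty
 \big|\partial_r^n\big(r\kappa_\sigma(r\theta)\big)\big|^2\,dr\,d\theta.
\]
The integral is finite for every $n$. For $n=0,1$ it is bounded uniformly in
$\sigma$, because $(r/\sigma)\chi'(r/\sigma)$ is. By Lemma~\ref{lm:L}(i),
$A$ and $A^2$ can be commuted through $f(H)$. Thus $S$ has the required
properties, with $b\le c|g|\,\|\psi\|$. Proposition~\ref{prop:one} and
\eqref{eq:high} now prove the theorem.
\end{proof}

\section{Assembling the Pieces: Asymptotic Completeness}\label{sec:AC}

\begin{proof}[Proof of Theorem~\ref{thm:AC}]
Choose $g_\Sigma$ so small that, in addition to the earlier conditions,
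$cg_\Sigma\le1/2$ for the constant $c$ of Theorem~\ref{thm:few}. The space
$\H_\Sigma\ominus\Hd$ is invariant under the time evolution. Comparing that
theorem with \eqref{eq:lower}, we conclude that
\begin{equation}\label{eq:key}
 \psi\in\H_\Sigma\ominus\Hd\quad\text{and}\quad\ba_+\psi=0
 \qquad\Longrightarrow\qquad\psi=0.
\end{equation}

For $\lambda\le\Sigma$ let
$\mathcal R_\lambda=\Omega_+^{\rm int}\Ran E_\lambda(\tilde H)\subset\H_\lambda$.
By Lemma~\ref{lm:dense} and Theorem~\ref{thm:wave}, this is the closed span
of the vectors $a_+^*(h_1)\cdots a_+^*(h_n)\gamma$ with $\lambda$-admissible
data. We prove that $\mathcal R_\lambda=\H_\lambda$ by induction in energy
steps of size $\sigma$. The claim is trivial for $\lambda<\inf\spec H$.

Assume it for all energies up to $\lambda-\sigma$, and let
$\psi\in\H_\lambda\ominus\mathcal R_\lambda$. Then $\psi\perp\Hd$, since the
projection of $\psi$ onto $\Hd$ lies in $\mathcal R_\lambda$. Next, let
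$0\ne h\in\h$ and $\ph\in\H_\mu$ with $\mu+M(h)\le\lambda$. Then
$\mu\le\lambda-\sigma$, so $\ph\in\mathcal R_\mu$. Hence
$\ba_+^*(h\otimes\ph)=a_+^*(h)\ph\in\mathcal R_\lambda$, and
\[
 \sprod{\ba_+\psi}{h\otimes\ph}=\sprod\psi{a_+^*(h)\ph}=0.
\]
These vectors $h\otimes\ph$ span a dense subspace of $\Ran E_\lambda(K)$, by
Lemma~\ref{lm:dense}. Also $\ba_+\psi\in\Ran E_\lambda(K)$, by
Proposition~\ref{prop:fields}(ii). So $\ba_+\psi=0$, and \eqref{eq:key} gives
$\psi=0$. This completes the induction.

It follows that $\Omega_+^{\rm int}\otimes1_{\F_s}$ is unitary from
$\Ran E_\Sigma(\tilde H)\otimes\F_s$ onto $\H_\Sigma\otimes\F_s$. It
intertwines $\tilde H_g$ with $H_g$. Since soft bosons have non-negative
energy, these two spaces contain $\Ran E_\Sigma(\tilde H_g)$ and
$\Ran E_\Sigma(H_g)$, respectively. The first spectral subspace is therefore
mapped onto the second. By \eqref{eq:factor}, this is the assertion.
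\end{proof}

\section{Outlook}

The bound in Theorem~\ref{thm:few} is uniform in $\sigma$, but the argument
does not remove the infrared cutoff. We used $\sigma>0$ to know in advance
that the photon number stays bounded, which is what permits the weak limit
in Step~1. The cutoff also isolates the ground state and makes the induction
terminate. Small coupling enters in the velocity bound, in
Theorem~\ref{thm:des}, and in \eqref{eq:key}. At large coupling, a bound on
the photon number alone would no longer identify the asymptotic vacua.

\appendix

\section{Commutator Estimates}\label{app:comm}

We use the Helffer--Sj\"ostrand formula \cite[Ch.~2]{Da} in the following
form. For $q\in C_0^\infty(\R)$ there is a compactly supported function
$\omega_q$ on $\mathbb C$, with $|\omega_q(\zeta)|\le C|\Ima\zeta|^3$, such
that
\[
 q(Y)=\int\omega_q(\zeta)(Y-\zeta)^{-1}d^2\zeta
\]
for every self-adjoint operator $Y$.

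\begin{proof}[Proof of Lemma~\ref{lm:L}]
(i) Write $Y(\xi)=e^{-i\xi X}Ye^{i\xi X}$, with primes denoting
$\xi$-derivatives. The operator $H(\xi)$ arises from $H$ on replacing
$\Omega(p)$ by $\Omega(p+\xi\theta)$. Its derivative is
$w=\theta\cdot\nabla\Omega(p+\xi\theta)$, which is uniformly bounded
relative to $H(\xi)$. The derivative $w'$ is strongly continuous, with
$\|w'\|\le B$. So $T=(H(\xi)-\zeta)^{-1}$ is strongly $C^2$ in $\xi$, and
\[
 T'=-TwT,\qquad T''=2TwTwT-Tw'T.
\]
For $\zeta$ in a fixed compact set,
$\|T\|+\|wT\|+\|\phi(G_x)T\|\le c|\Ima\zeta|^{-1}$. Since $H\ge-c$, each of
$f(H)$ and $L$ is a constant plus $q(H)$, for some $q\in C_0^\infty(\R)$
independent of $g$ and $\sigma$. By the Helffer--Sj\"ostrand formula,
$Y(\xi)$ is strongly $C^2$ for $Y=f(H)$ and $Y=L$, with
$\|Y'\|+\|Y''\|\le c$. By Stone's theorem this gives (i), and
$Y'(0)=i[Y,X]$.

(ii) For $g=0$ we have $L'(0)=\ell'(H_0)\,\theta\cdot\nabla\Omega(p)$. This
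has norm at most $\beta_1$, by \eqref{eq:margin} and $\Omega(p)\le H_0$.
Let $T_0$ be $T$ at $g=0$. The identity $T-T_0=-gT\phi(G_x)T_0$ gives
$\|T'-T_0'\|\le c|g|\,|\Ima\zeta|^{-3}$. Hence
$\|L'\|\le\beta_1+c|g|\le\beta$ for small $|g|$.

The same computation, with $P-\dG(k)$ in place of $p$, gives
$\|\partial_\xi\ell(H(P+\xi\theta))\|\le\beta$. Thus
$\|\ell(H(P))-\ell(H(P'))\|\le\beta|P-P'|$. This proves the second claim,
because $\ell(\E(P))=\inf\spec\ell(H(P))$.

(iii) Write $L'=L'(0)$. By Taylor's formula,
\[
 [L,e^{i\xi Z}]=e^{i\xi Z}\big(L(\xi/R)-L\big)
 =\xi R^{-1}e^{i\xi Z}L'+O(\xi^2R^{-2}).
\]
Write $F'(s)=\int\mu(\xi)e^{i\xi s}d\xi$ with a Schwartz function $\mu$.
Then $F(s)=\int\mu(\xi)(e^{i\xi s}-1)(i\xi)^{-1}d\xi$, and on the dense
domain $D(Z)$
\[
 i[L,F(Z)]=\int\frac{\mu(\xi)}\xi\,[L,e^{i\xi Z}]\,d\xi
 =R^{-1}j(Z)^2L'+O(R^{-2}).
\]
Similarly, $\|[L',e^{i\xi Z}]\|\le c|\xi|/R$ implies $\|[L',j(Z)]\|\le c/R$.
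So $i[L,F(Z)]=R^{-1}j(Z)L'j(Z)+O(R^{-2})$, with uniform error terms. Now use
$\pm L'\le\beta$.
\end{proof}

\section{Number Estimates}\label{app:number}

\begin{proof}[Proof of Lemma~\ref{lm:N}]
The family $e^{isN}He^{-isN}=H_0+g(e^{is}a^*(G_x)+e^{-is}a(G_x))$ is smooth
in $s$ as a family of bounded operators from $D(H_0)$ to $\H$. So
$e^{isN}(H+i)^{-1}e^{-isN}$ is smooth as a family from $\H$ to $D(H_0)$.
Since $N$ is $H_0$-bounded, all iterated commutators of $N$ with
$(N+1)(H+i)^{-1}$ are bounded. Hence $(H+i)^{-1}$ maps $D(N^n)$ boundedly
into $D(N^{n+1})$. By iteration, $N^n(H+i)^{-n}$ is bounded.
\end{proof}

\end{document}
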